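\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lmm}[defi]{Lemma}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{definition}
\newtheorem{ex}[defi]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\BSR}{BSR}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}

\title{On the roots of the $b$-function when $p$ is nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

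\begin{document}

\begin{abstract}
Bitoun proved that the roots of the $b$-function of a polynomial over a perfect field of characteristic $p$ are the negatives of its $F$-jumping exponents in $(0,1]\cap\Z_{(p)}$. We extend this theorem to ideals of smooth algebras over any Artinian local ring $(V,\fm)$ of residue characteristic $p$. The roots form a finite set of rational numbers, determined modulo $\Z$ by the $F$-jumping exponents of the closed fibre. They lie in $[-r,m-1)$ if the ideal has $r$ generators and $\fm^m=0$. We find exactly which numbers occur, for functions over any $V$ and for ideals over $\Z/p^m$, and we show that finiteness fails over every Noetherian local base of residue characteristic $p$ that is not Artinian. The proof uses neither $F$-finiteness nor excellence, only openness of regular loci. Without that hypothesis, every $p$-adic integer can be a root.
\end{abstract}

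\maketitle

\tableofcontents

\section*{Introduction}

\subsection*{Bernstein-Sato polynomial}

Every non-zero complex polynomial $f$ satisfies an equation
$$P(s)f^{s+1}=b(s)f^s,$$
where $P(s)$ is a differential operator depending polynomially on $s$ and $b(s)$ is a non-zero polynomial \cite{Be}. The monic $b(s)$ of least degree is the $b$-function of $f$. Its roots are negative rational numbers \cite{Ka}, and they include the negatives of the jumping coefficients of $f$ in $(0,1]$ \cite{ELSV}. This paper concerns the analogous statements over rings in which a prime number $p$ is nilpotent.

\subsection*{Positive characteristic}

In the theory of Bitoun \cite{Bi}, which builds on work of Musta\c{t}\u{a} \cite{Mu}, polynomials in $s$ are replaced by locally constant functions on $\Z_p$, and the roots are $p$-adic integers. They have the following elementary description.

Let $V$ be a Noetherian local ring of residue characteristic $p$, let $R$ be a smooth $V$-algebra, and let $D^{\le l}$ be the module of $V$-linear Grothendieck differential operators of order at most $l$ on $R$. A $p$-adic integer $\alpha$ is \emph{not} a root of an ideal $\fa\subset R$ if there are an integer $l$ and a neighbourhood $U$ of $\alpha$ such that
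\begin{equation}\label{eq:star}
\fa^n\subset D^{\le l}\cdot\fa^{n+1}\qquad\text{for all }n\in U\cap\N. \tag{$\star$}
\end{equation}
Here $\N=\{0,1,2,\dots\}$. We write $\BSR(\fa)$ for the set of roots. If $p$ is nilpotent and $\fa$ is generated by a non-zerodivisor $f$, this amounts to the functional equation, with $b(s)$ the indicator function of a neighbourhood of $\alpha$. For the agreement with the constructions by $D$-modules, see \cite{JNQ} and \cite{BQ}.

\begin{MainThm}[{\cite[Theorem 2.4.1]{Bi}}]\label{A}
Let $V$ be a perfect field and $f\in R$ a non-zerodivisor. Then $\BSR(f)$ is the finite set of numbers $-\lambda$, where $\lambda$ is an $F$-jumping exponent of $f$ in $(0,1]\cap\Z_{(p)}$.
\end{MainThm}

This has been extended in three separate directions.
\begin{itemize}
\item For ideals of $F$-finite regular rings, Quinlan-Gallego \cite{Q} proved finiteness, rationality, negativity and the relation to $F$-jumping exponents modulo $\Z$. With Jeffries and N\'u\~nez-Betancourt \cite{JNQ}, he showed that the roots of an ideal with $r$ generators are at least $-r$.
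\item Bitoun and Quinlan-Gallego \cite{BQ} treated one function over $\Z/p^m$, or over an Artinian local ring with an automorphism lifting Frobenius. The roots are finite in number and rational, the negative ones are those of the closed fibre, and all are integer translates of negative ones. They also discovered that positive roots occur.
\item Takeuchi \cite{Ta} proved finiteness and rationality for one function with coefficients in a root of a finitely generated unit $F$-module, on regular schemes of finite type over an $F$-finite field.
\end{itemize}

Our first result treats ideals over all Artinian bases and bounds the roots on both sides.

\begin{MainThm}\label{B}
Let $(V,\fm)$ be an Artinian local ring of residue characteristic $p$ with $\fm^m=0$. Let $\fa$ be an ideal with $r$ generators in a smooth $V$-algebra. Suppose that its image $\fa_0$ in the geometric closed fibre contains a non-zerodivisor, and let $\Lambda$ be the set of $F$-jumping exponents of $\fa_0$. Then:
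\begin{enumerate}
\item $\BSR(\fa)$ is a finite subset of $\Z_{(p)}\cap[-r,m-1)$;
\item $\BSR(\fa)+\Z=-(\Lambda\cap\Z_{(p)})+\Z$;
\item $\BSR(\fa_0)\subset\BSR(\fa)\subset\BSR(\fa_0)+\N$;
\item if $r=1$, the negative roots are the numbers $-\lambda$ with $\lambda\in\Lambda\cap(0,1]\cap\Z_{(p)}$.
\end{enumerate}
\end{MainThm}

The next theorem gives the exact range of the roots, and the exact class of local bases over which finiteness holds. For $V$ Artinian with $\fm=(\pi_1,\dots,\pi_d)$ and for $\alpha\in\Z_p$, let $\delta_V(\alpha)$ be the total degree of the polynomial
$$(1+\pi_1y_1+\dots+\pi_dy_d)^\alpha=\sum_{i\ge0}\binom{\alpha}{i}(\pi_1y_1+\dots+\pi_dy_d)^i\in V[y_1,\dots,y_d].$$
It does not depend on the generators, since the polynomials for two choices are obtained from each other by linear substitutions. For $V=\Z/p^m$, it is the largest $i$ such that $p^i\binom{\alpha}{i}\not\equiv0 \bmod p^m$.

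\begin{MainThm}\label{C}
Let $(V,\fm)$ be a Noetherian local ring of residue characteristic $p$. Let $\Sigma_r(V)$ be the set of all roots of all ideals with $r$ generators, in smooth $V$-algebras, whose image in the closed fibre contains a non-zerodivisor.
\begin{enumerate}
\item If $V$ is Artinian, then $\Sigma_1(V)=\{\alpha\in\Z_{(p)}\mid -1\le\alpha<\delta_V(\alpha)\}$.
\item If $\fm$ is principal, $\fm^m=0$ and $\fm^{m-1}\ne0$, then $\Sigma_r(V)=\Z_{(p)}\cap[-r,m-1)$ for all $r\ge2$.
\item If $V$ is not Artinian, then some $f\in V[x,y]$ which is non-zero modulo $\fm$ has infinitely many roots.
\end{enumerate}
\end{MainThm}

For instance, the non-negative roots of functions over $\Z/p^2$ are exactly the rational numbers in $(0,1)$ that are $p$-adic units.

We deduce Theorem \ref{B} from a statement about \emph{Frobenius pairs}, which are Noetherian rings with a flat lift of Frobenius (Definition \ref{def:pair}). Every regular $\Fp$-algebra is an example. The roots make sense in this generality (Definition \ref{def:roots}), and $F$-thresholds take the place of $F$-jumping exponents. Recall that a Noetherian ring is \emph{J-2} if every algebra of finite type over it has open regular locus. Excellent rings are J-2.

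\begin{MainThm}\label{D}
Let $(R,F)$ be a Frobenius pair whose nilradical $\fn$ satisfies $\fn^m=0$. Let $\fa$ be an ideal with $r$ generators such that $R/\fa$ is J-2 or semi-local.
\begin{enumerate}
\item The roots of $\fa$ with coefficients in any generator of a unit $F$-module form a finite subset of $\Z_{(p)}$.
\item If $\fa_0=\fa(R/\fn)$ contains a non-zerodivisor, the conclusions of Theorem \ref{B} hold, with $\Lambda$ the set of $F$-thresholds of $\fa_0$.
\end{enumerate}
The hypothesis on $R/\fa$ cannot be dropped: there is a regular domain of characteristic $p$ and dimension two, with excellent local rings, containing an element $f\neq0$ with $\BSR(f)=\Z_p$.
\end{MainThm}

\subsection*{Further comments}

\subsubsection*{The method and its relation to earlier work}
We study the roots through the $\nu$-invariants of \cite{MTW}, as do \cite{Q, JNQ, BQ, Ta}. Over a complete local ring, we pass from $\fa$ to a principal ideal of its extended Rees algebra. Ajit and Simper \cite{AS} used this device to reprove the discreteness theorem of Schwede and Tucker \cite{ST}. We then adapt the stabilisation argument of Gabber and Blickle--B\"ockle \cite[Proposition 2.14]{BB}, and the use of multiplication by $p$ on jumping exponents from \cite{BMS2, KLZ}. The paper \cite{KLZ} proves discreteness and rationality of these exponents for principal ideals of excellent regular local rings.

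\subsubsection*{Frobenius roots}
The usual arguments need a smallest ideal whose Frobenius power contains a given ideal. Under the hypotheses of Theorem \ref{D} such an ideal need not exist, even in a regular local ring \cite[\S9]{Sh}. See \cite{DEST} for this problem and its relation to the openness of pure loci. We therefore take Frobenius roots only over complete local rings, and show that they spread out formally along a stratification (Proposition \ref{prop:spread}).

\subsubsection*{What is not determined}
We study the roots and not the finer strengths attached to them in \cite{BQ}. When $r\ge2$ and $\fm$ is not principal, we do not compute $\Sigma_r(V)$.

\section{Construction}

Throughout, $q>1$ is a power of $p$ and $\fa=(f_1,\dots,f_r)$ with $r\ge1$. Powers of an ideal with exponent $\le0$ are the unit ideal.

\subsection{Frobenius pairs}

\begin{defi}\label{def:pair}
A \emph{Frobenius pair} $(R,F)$ is a Noetherian ring $R$ whose nilradical $\fn$ contains $p$, together with a flat ring endomorphism $F$ such that $F(\fn)R=\fn$ and $F(x)\equiv x^q \bmod\fn$ for all $x$. We set $R_0=R/\fn$ and fix $m\ge1$ with $\fn^m=0$.
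\end{defi}

The map $F$ induces the identity on $\Spec R$, so it is faithfully flat. It induces a flat Frobenius on $R_0$, so $R_0$ is regular by Kunz's theorem. Conversely, every regular $\Fp$-algebra is a Frobenius pair with $m=1$. For $e\geq 1$, $(R,F^e)$ is a Frobenius pair for the exponent $q^e$.

Since $F(I)R$ and $I$ have the same radical, $F$ extends to localisations and to $I$-adic completions of $R$. These are again Frobenius pairs. For completions, flatness follows from the local criterion \cite[Theorem 22.3]{Ma}, and the nilradical is generated by $\fn$ because completions of $R_0$ are regular. We write $\widehat R_\fp$ for the completed local ring at a prime $\fp$.

\begin{lmm}\label{lmm:powers}
Set $w=p^{m-1}$, and let $t\ge1$ and $k,n$ be integers.
\begin{enumerate}
\item $F(x^w)=x^{wq}$ for all $x\in R$.
\item $(f_1^t,\dots,f_r^t)^k\subset\fa^{tk}$, and $\fa^n\subset(f_1^t,\dots,f_r^t)^k$ if $n>t(k+r-1)-r$.
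\item $\fa^{n+t}=(f_1^t,\dots,f_r^t)\,\fa^n$ if $n\ge(r-1)t$.
\end{enumerate}
\end{lmm}

\begin{proof}
As $p\in\fn$, a congruence $x\equiv y\bmod\fn^i$ with $i\geq1$ implies $x^p\equiv y^p\bmod \fn^{i+1}$. This gives (1). For (2) and (3), divide the exponents of a monomial in the $f_i$ by $t$ with remainder.
\end{proof}

\subsection{Definition of the roots}

Let $E=F_*R$ be $R$ viewed as an $R$-module through $F$. For an $R$-module $M$, the pull-back $F^*M=M\otimes_RE$ is a module over the ring $E=R$. If $L\subset M$, then $F^*L\subset F^*M$ by flatness.

A \emph{generator} (of a unit $F$-module) is a finitely generated $R$-module $M$ with a linear map $\beta\colon M\to F^*M$. Let $\beta_e\colon M\to F^{e*}M$ be its $e$-th iterate. For a submodule $L\subset M$, set
$$L\fr{e}=\beta_e^{-1}(F^{e*}L)\subset M.$$
The main case is $M=R=F^*R$, where $I\fr e=F^e(I)R$. By flatness, this operation commutes with finite intersections, localisation and completion, and
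\begin{equation}\label{eq:colon}
(L\fr e)\fr d=L\fr{e+d},\qquad (L:_Mx)\fr e=(L\fr e:_MF^e(x)).
\end{equation}

\begin{defi}\label{def:roots}
An integer $n\geq0$ is a \emph{jump of level $e$} if there is a submodule $L\subset M$ such that $\fa^{n+1}M\subset L\fr e$ and $\fa^nM\not\subset L\fr e$. Let $J_e(\fa,M)$ be the set of these. The set of \emph{roots} is
$$\BSR(\fa,M)=\bigcap_{e\ge0}\overline{J_e(\fa,M)}\subset\Z_p,$$
where the bar denotes $p$-adic closure. We omit $M$ when $M=R$.
\end{defi}

By \eqref{eq:colon}, $J_{e+1}\subset J_e$. Thus the roots are the $p$-adic limits of sequences of jumps whose levels tend to infinity.

\begin{prop}\label{prop:compare}
Let $(V,\fm)$ be an Artinian local ring with an automorphism $\sigma$ inducing the $p$-th power map on its residue field, of characteristic $p$. Let $R$ be a smooth $V$-algebra. Then $\sigma$ extends to an endomorphism $F$ making $R$ a Frobenius pair with $q=p$ and $\fn=\fm R$. The roots of an ideal in the sense of Definition \ref{def:roots} are those defined by \eqref{eq:star}.
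\end{prop}

\begin{proof}
We use the following facts from \cite[\S2]{BQ}. A lift $F$ of Frobenius extending $\sigma$ exists, and $F^e_*R$ is finitely generated and projective. The rings $D^{(e)}=\mathrm{End}_{F^e(R)}(R)$ have union $\bigcup_lD^{\le l}$. Finally, $F^{e*}$ is an equivalence from $R$-modules to $D^{(e)}$-modules.

The last fact shows that the ideals $I\fr e$ are exactly the $D^{(e)}$-stable ideals. So $n\in J_e(\fa)$ if and only if $\fa^n\not\subset D^{(e)}\cdot\fa^{n+1}$. All the $D^{(e)}$ and $D^{\le l}$ are finitely generated left $R$-modules, hence the two filtrations are cofinal.
\end{proof}

\subsection{Frobenius roots over complete local rings}

The next two lemmas are standard in the theory of contents, see \cite{DEST} and the references there. We include the proofs, because the form of the decomposition matters later.

\begin{lmm}\label{lmm:pure}
Let $(R,\fm)$ be local, and let $e_1,\dots,e_s\in E$ be linearly independent in $E/\fm E$. Then the map $R^s\to E$ they define is injective with flat cokernel. In particular, for $L\subset M$ and $v_j\in M$, the element $\sum v_j\otimes e_j$ lies in $F^*L$ if and only if all $v_j$ lie in $L$.
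\end{lmm}

\begin{proof}
By Lazard's theorem, $E$ is a filtered colimit of finite free modules, and $R^s\to E$ factors through one of them. The resulting maps from $R^s$ to the later terms are injective modulo $\fm$, so they are injective with free cokernel. Pass to the colimit. It follows that $(M/L)^s\to(M/L)\otimes E$ is injective, which is the last assertion.
\end{proof}

\begin{lmm}\label{lmm:content}
Let $(R,\fm)$ be complete local, $M$ finitely generated and $\xi\in F^*M$. There is a smallest submodule $L\subset M$ with $\xi\in F^*L$, called the \emph{content} of $\xi$. Moreover $\xi=\sum_{j=1}^sv_j\otimes e_j$, where the $v_j$ generate $L$ and the $e_j$ are linearly independent in $E/\fm E$.
\end{lmm}

\begin{proof}
The submodules $L'$ with $\xi\in F^*L'$ are stable under finite intersections. As $M/\fm^nM$ is Artinian, there is a smallest one $L_n$ containing $\fm^nM$. Minimality gives $L_n=L_{n+1}+\fm^nM$. By completeness, $L=\bigcap_nL_n$ satisfies $L_n=L+\fm^nM$. The image of $\xi$ in $F^*(M/L)$ therefore lies in $\fm^nF^*(M/L)$ for all $n$, and vanishes by Krull's intersection theorem. If $\xi\in F^*L'$, then $L\subset\bigcap_n(L'+\fm^nM)=L'$.

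Write $\xi=\sum v_j\otimes e_j$ with $v_1,\dots,v_s$ minimal generators of $L$. Suppose that, after renumbering, $e_s\in\sum_{j<s}a_je_j+\fm E$ with $a_j\in R$. Then $\xi\in F^*L'$ for the proper submodule $L'=\sum_{j<s}R(v_j+a_jv_s)+\fm v_s$ of $L$, a contradiction.
\end{proof}

Let $R$ be complete local and $(M,\beta)$ a generator. For a submodule $X\subset M$, let $\kappa(X)$ be the sum of the contents of the elements $\beta(x)$, where $x$ runs through generators of $X$. Then
$$X\subset L\fr e\iff\kappa^e(X)\subset L.$$
Hence $\kappa$ preserves inclusions and sums, and \eqref{eq:colon} gives
\begin{equation}\label{eq:linear}
\kappa(F(x)X)=x\,\kappa(X)\qquad(x\in R).
\end{equation}
Moreover $n\in J_e(\fa,M)$ if and only if $\kappa^e(\fa^nM)\ne\kappa^e(\fa^{n+1}M)$.

\subsection{Spreading out}

Let $(R,F)$ again be any Frobenius pair. In this subsection, $\fp$ is a prime and $A=R/\fp$. We assume:
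\begin{itemize}
\item[(J)] every domain which is a finite extension of $A$ is regular on a non-empty open set.
\end{itemize}
This holds if $A$ is J-2, in particular if $\fp$ is maximal. To \emph{shrink} means to replace $R$ by $R_c$ for some $c\notin\fp$.

\begin{lmm}\label{lmm:generic}
Let $H$ be a finitely generated $A$-submodule of $E/\fp E$. After shrinking, $(E/\fp E)/H$ is flat over $A$.
\end{lmm}

\begin{proof}
Consider the $A$-modules whose quotient by any finitely generated submodule becomes flat after shrinking. They are stable under extensions: intersect $H$ with the submodule, take its image in the quotient, and use that an extension of flat modules is flat.

The powers of $\fp$ induce a finite filtration of the ring $R/F(\fp)R=E/\fp E$. After shrinking, its graded pieces are finite free $A$-modules on which $A$ acts through $x\mapsto x^q$. So it suffices to treat the module $A^{1/q}$.

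Let $B\subset A^{1/q}$ be the finite $A$-algebra generated by $H$. By (J), we can shrink so that $A$ and $B$ are regular and $B$ and $B/H$ are free over $A$. Then $B\subset A^{1/q}$ is an extension of regular rings inducing a homeomorphism of spectra. It is faithfully flat by \cite[Theorem 23.1]{Ma}. Hence $A^{1/q}/B$ is flat over $B$, and so over $A$. Thus $A^{1/q}/H$ is an extension of flat $A$-modules.
\end{proof}

\begin{prop}\label{prop:spread}
Let $M$ be finitely generated and $\xi\in F^*M$. After shrinking, the following holds for the $\fp$-adic completion $R'$ of $R$. There is a submodule $L'\subset M\otimes R'$ such that, for every prime $\fq\supset\fp$ of $R$, the content of $\xi$ over $\widehat R_\fq$ is $L'\otimes_{R'}\widehat R_\fq$.
\end{prop}

\begin{proof}
Let $K$ be the fraction field of $A$. Write $\widehat R=\widehat R_\fp$, $\widehat M=M\otimes\widehat R$ and $\widehat E=F_*\widehat R$, and let $\gr$ refer to the $\fp$-adic filtration. By Lemma \ref{lmm:content}, $\xi=\sum_j\hat v_j\otimes\hat e_j$ over $\widehat R$, where the $\hat e_j$ are independent in $\widehat E/\fp\widehat E$. Let $L=\sum_j\widehat R\hat v_j$, and let $\gr L\subset\gr\widehat M=\gr M\otimes_AK$ be the module of initial forms of $L$. It is generated by the initial forms of finitely many elements $\sum_j\hat a_{ij}\hat v_j$, of degrees $d_i$. Fix $n_0\geq1$ larger than all $d_i$.

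\emph{Step 1: choice of the open set.} After shrinking, choose $a_{ij}\in R$, $v_j\in M$ and $e_j\in E$ congruent to $\hat a_{ij}$, $\hat v_j$ and $\hat e_j$ modulo $\fp^{n_0}$. Shrink further so that
$$\xi-\sum_jv_j\otimes e_j\in\fp^{n_0}M\otimes E\qquad\text{and}\qquad h_i:=\sum_ja_{ij}v_j\in\fp^{d_i}M.$$
Let $H\subset\gr M$ be the graded $\gr R$-submodule generated by the classes of the $h_i$ in degrees $d_i$. Then $H\otimes_AK=\gr L$. By generic freeness and Lemma \ref{lmm:generic}, we may also assume that
$$\gr M/H\qquad\text{and}\qquad\overline E:=E\Big/\Big(\fp E+\sum_jRe_j\Big)$$
are flat over $A$. We shall not shrink again. Neither $H$ nor $\overline E$ changes if we modify the $v_j$ by elements of $\fp^{n_0}M$ and the $e_j$ by elements of $\fp E$.

\emph{Step 2: improving the approximation.} Suppose that $\epsilon=\xi-\sum v_j\otimes e_j$ lies in $\fp^nM\otimes E$, with $n\ge n_0$. We claim that its class in $(\gr^nM/H_n)\otimes_A\overline E$ is zero. This module is flat over $A$, so we may check the claim after tensoring with $K$. By Lemma \ref{lmm:pure}, $E''=\widehat E/\sum\widehat Re_j$ is flat over $\widehat R$. The elements $\epsilon$ and $\xi$ have the same image in $\widehat M\otimes E''$. This image therefore lies in
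$$(L\otimes E'')\cap(\fp^n\widehat M\otimes E'')=(L\cap\fp^n\widehat M)\otimes E''.$$
Since $E''/\fp E''=\overline E\otimes K$ and $\gr^nL=H_n\otimes K$, the claim follows.

By the claim, there are $g_j\in\fp^nM$ and $b_i\in\fp^{n-d_i}E$ such that
$$\epsilon\equiv\sum_jg_j\otimes e_j+\sum_ih_i\otimes b_i\pmod{\fp^{n+1}M\otimes E}.$$
Replace $v_j$ by $v_j+g_j$ and $e_j$ by $e_j+\sum_ia_{ij}b_i$. As $n>d_i$, the terms $g_j\otimes a_{ij}b_i$ lie in $\fp^{n+1}M\otimes E$. Hence so does the new error.

\emph{Step 3: the limit.} Iterating Step 2 gives limits $v'_j\in M\otimes R'$ and $e_j'\in F_*R'$. We have $\xi=\sum v'_j\otimes e'_j$, because $F^*(M\otimes R')$ is $\fp$-adically separated. Modulo $\fp$, the $e'_j$ are the $e_j$. These define a map $A^s\to E/\fp E$ which is injective, as it is so over $K$, and has flat cokernel $\overline E$. So the $e'_j$ remain independent over the residue field of each $\fq\supset\fp$. By Lemma \ref{lmm:pure}, we can take $L'=\sum R'v'_j$.
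\end{proof}

\begin{cor}\label{cor:spread}
Let $(M,\beta)$ be a generator and $e,e'\ge1$. If an equality $\kappa^e(\fa^nM)=\kappa^{e'}(\fa^{n'}M)$ holds over $\widehat R_\fp$, then it holds over $\widehat R_\fq$ for all $\fq$ in a non-empty open subset of $\Spec A$.
\end{cor}

\begin{proof}
Each side is a finite sum of contents, for $F^e$ or $F^{e'}$, of elements defined over $R$. By Proposition \ref{prop:spread}, after shrinking, the two sides are obtained for all $\fq\supset\fp$ from two fixed submodules of $M\otimes R'$. By faithful flatness these agree at the prime $\fp R'$. As $R'$ is Noetherian, they agree on a neighbourhood of it.
\end{proof}

\section{Rationality of the roots and relation to $F$-jumping exponents}

\subsection{A filtration of the Rees module}\label{sub:rees}

In this subsection $R$ is complete local, $(M,\beta)$ is a generator, and $F(f_i)=f_i^q$ for all $i$.

Let $T=\bigoplus_{k\in\Z}\fa^ku^{-k}\subset R[u^{\pm1}]$ be the extended Rees algebra, which is Noetherian. The graded $T$-submodules of $M[u^{\pm1}]$ are the $X=\bigoplus X^ku^{-k}$ with $X^k\supset X^{k+1}\supset\fa X^k$. Define $\kappa X$ by
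$$(\kappa X)^k=\kappa(X^{qk}).$$
This is again a $T$-submodule, since $f_i\kappa(X^{qk})=\kappa(f_i^qX^{qk})\subset\kappa(X^{qk+q})$. Clearly $\kappa(u^{qj}X)=u^j\kappa X$ for all $j\in\Z$.

Call a homogeneous element $x=gu^{-k}$ of $T$ \emph{good} if $F(g)=g^q$. By Lemma \ref{lmm:powers}(1), every homogeneous element has a good power. By \eqref{eq:linear}, $\kappa(x^qX)=x\,\kappa X$ for good $x$.

\begin{lmm}\label{lmm:stable}
Let $d\ge1$ and $c\in\Z$, and set $\theta(X)=\kappa^d(u^cX)$. If $X$ is finitely generated and $\theta(X)\subset X$, then the descending chain $X_i=\theta^i(X)$ is stationary.
\end{lmm}

\begin{proof}
If a good element $x$ kills $X_i/X_{i+1}$, then $xX_{i+1}=\theta(x^{q^d}X_i)\subset X_{i+2}$. Annihilators of graded modules are homogeneous, so the supports of the $X_i/X_{i+1}$ in $\Spec T$ decrease. After dropping finitely many terms, they all equal one closed set $Z$.

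Let $x$ be good with $xX_0\subset X_1$. Then
$$x^2X_0\subset x\,\theta(X_0)=\theta(x^{q^d}X_0)\subset\theta(x^2X_0).$$
Iterating, $x^2X_0\subset X_i$ for all $i$. Thus $X_0/\bigcap_iX_i$ is supported on $Z$. At a generic point of $Z$, this module would have finite length while all the $X_i/X_{i+1}$ would be non-zero. So $Z$ is empty.
\end{proof}

Define a finitely generated graded $T$-module $G$ by $G^k=\fa^{k-r}M$. By Lemma \ref{lmm:powers}(2), $\fa^{qk-r}\subset(f_1^q,\dots,f_r^q)^{k-r}$, and so $\kappa G\subset G$. By Lemma \ref{lmm:stable}, there is $e_0\ge1$ such that
\begin{equation}\label{eq:e0}
\kappa^{e_0}G=\kappa^{e_0+1}G.
\end{equation}
For $\lambda=j/q^e\in\Z[1/p]$, set
$$\Phi(\lambda)=\kappa^e(u^j\kappa^{e_0}G)=\kappa^{e+e_0}(u^{jq^{e_0}}G).$$
By \eqref{eq:e0}, this depends only on $\lambda$. The modules $\Phi(\lambda)$ are finitely generated, they decrease as $\lambda$ increases, and
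\begin{equation}\label{eq:Phi}
\Phi(\lambda+1)=u\Phi(\lambda),\qquad\kappa\Phi(\lambda)=\Phi(\lambda/q).
\end{equation}
We say that $\Phi$ is constant on a real interval if it is constant on the points of $\Z[1/p]$ in it.

\begin{prop}\label{prop:discrete}
There is $N\ge1$ such that $\Phi$ is constant on each interval $(\frac iN,\frac{i+1}N)$, $i\in\Z$.
\end{prop}

\begin{proof}
Let $B$ be the closed set of real numbers near which $\Phi$ is not constant. By \eqref{eq:Phi}, $B+1=B$ and $qB\subset B$. By the ascending chain condition, $\Phi$ is constant on some interval $(\lambda,\lambda+\epsilon)$, for each real $\lambda$. In particular $B$ is countable.

Let $\lambda\in\Z_{(p)}$ be positive, and choose $d\geq1$ such that $c=(q^d-1)\lambda$ is an integer. With $\theta$ as in Lemma \ref{lmm:stable}, we have $\theta^i\Phi(0)=\Phi(\lambda(1-q^{-di}))$. So $\Phi$ is also constant on some interval $(\lambda-\epsilon,\lambda)$. By periodicity, no point of $\Z_{(p)}$ is an accumulation point of $B$.

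View $B$ as a compact subset of $\mathbb R/\Z$. For a closed set $Y$ stable under multiplication by $q$, the set $Y'$ of its accumulation points is again closed and stable, because multiplication by $q$ is locally injective. Suppose that $B'\ne\emptyset$. By compactness and Zorn's lemma, it contains a minimal non-empty closed stable set $Y$. Being countable and compact, $Y$ has an isolated point. So $Y'=\emptyset$ by minimality, and $Y$ is finite. It then contains a periodic point, which lies in $\Z_{(p)}/\Z$. This contradicts the previous paragraph.

Thus $B$ is finite modulo $\Z$. Being stable under multiplication by $q$, it consists of rational numbers. Choose $N$ with $B\subset\frac1N\Z$.
\end{proof}

In order to spread this out, we show that it is certified by finitely many equalities.

\begin{lmm}\label{lmm:certificate}
Let $N\ge1$ and $\eta=\frac1{N(q+2)}$. For $0\le i<N$, let $\lambda_i,\mu_i\in\Z[1/p]$ satisfy
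$$0<\lambda_i-\tfrac iN<\eta\qquad\text{and}\qquad 0<\tfrac{i+1}N-\mu_i<\eta.$$
Suppose that \eqref{eq:e0} holds and that $\Phi(\lambda_i)=\Phi(\mu_i)$ for all $i$. Then for every $e$, each $n\in J_e(\fa,M)$ is at distance at most $r+q^{e_0}$ from $\frac{q^e}N\Z$.
\end{lmm}

\begin{proof}
Let $0<\epsilon\le\eta$, and suppose that $\Phi$ is constant on $[b+\epsilon,b+\frac1N-\epsilon]$ for all $b\in\frac1N\Z$. By hypothesis and periodicity, this holds for $\epsilon=\eta$. Apply $\kappa$ on the two such intervals adjacent to $qb$. By \eqref{eq:Phi}, $\Phi$ is constant on $[b+\epsilon/q,b+\epsilon']$ and on $[b-\epsilon',b-\epsilon/q]$, where $\epsilon'=(\frac1N-\epsilon)/q>\epsilon$. These overlap the original intervals, so the supposition holds for $\epsilon/q$. By induction, $\Phi$ is constant on each $(b,b+\frac1N)$.

The assertion is trivial for $e<e_0$. For $e\ge e_0$, let $j=\lfloor(n+r)/q^{e_0}\rfloor$, $\lambda=jq^{e_0-e}$ and $\mu=(j+1)q^{e_0-e}$. In degree zero,
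$$\Phi(\lambda)^0=\kappa^e(\fa^{q^e\lambda-r}M)\supset\kappa^e(\fa^nM)\supsetneq\kappa^e(\fa^{n+1}M)\supset\kappa^e(\fa^{q^e\mu-r}M)=\Phi(\mu)^0.$$
So $[\lambda,\mu]$ contains a point $b\in\frac1N\Z$. Both $n+r$ and $q^eb$ lie in the interval $[q^e\lambda,q^e\mu]$, which has length $q^{e_0}$.
\end{proof}

\subsection{Finiteness and rationality}

\begin{thm}\label{thm:jumps}
Let $(R,F)$ be a Frobenius pair, $(M,\beta)$ a generator, and $\fa$ an ideal such that $R/\fa$ is J-2 or semi-local. There are positive integers $N$ and $C$ such that, for every $e$, each $n\in J_e(\fa,M)$ is at distance at most $C$ from $\frac{q^e}N\Z$. In particular, $\BSR(\fa,M)$ is a finite subset of $\Z_{(p)}$.
\end{thm}

\begin{proof}
Let $\fb=(f_1^w,\dots,f_r^w)$, with $w=p^{m-1}$. Let $n\in J_e(\fa,M)$, with $L$ as in Definition \ref{def:roots}, and let $k$ be the largest integer such that $\fb^kM\not\subset L\fr e$. Then $k\in J_e(\fb,M)$, and $wk\le n<w(k+r)$ by Lemma \ref{lmm:powers}(2). So it suffices to find $N$ and $C$ for $\fb$, and we may assume that $F(f_i)=f_i^q$.

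A non-inclusion $\fa^nM\not\subset L\fr e$ persists over $\widehat R_\fq$ for some maximal ideal $\fq$. If $\fa^{n+1}M\subset L\fr e$, then $\fq$ contains $\fa$. It therefore suffices to find constants that work for all $\widehat R_\fq$, where $\fq$ ranges over the Noetherian space of maximal ideals containing $\fa$. By Noetherian induction, it is enough to do so on a non-empty open subset of each irreducible closed subset $Y$ of this space.

The prime $\fp=\bigcap_{\fq\in Y}\fq$ contains $\fa$ and satisfies (J); in the semi-local case it is maximal. Apply Subsection \ref{sub:rees} over $\widehat R_\fp$. This gives $e_0$ and $N$, and by Proposition \ref{prop:discrete} the hypotheses of Lemma \ref{lmm:certificate} hold for any choice of $\lambda_i,\mu_i$ as there. These hypotheses are finitely many equalities of the form $\kappa^e(u^jG)=\kappa^{e'}(u^{j'}G)$. In degree $k$, such an equality reads
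$$\kappa^e(\fa^{q^ek+j-r}M)=\kappa^{e'}(\fa^{q^{e'}k+j'-r}M).$$
For $k\ll0$, both sides are independent of $k$. For $k\gg0$, increasing $k$ by one multiplies both sides by $\fa$, by Lemma \ref{lmm:powers}(3) and \eqref{eq:linear}. The bounds on $k$ depend only on $q,r,e,e',j,j'$. Thus the hypotheses amount to a finite list of equalities of the kind in Corollary \ref{cor:spread}, and the list is the same for all $\widehat R_\fq$. They hold on a non-empty open subset of $\Spec(R/\fp)$, which meets the dense subset $Y$. There we may take $N$ and $C=r+q^{e_0}$.

Finally, let $\alpha$ be a root, and write it as the $p$-adic limit of jumps $n_e\in J_e$. Then $n_e=q^e\lambda_e+\gamma_e$, with $\lambda_e\in\frac1N\Z$ and $\gamma_e$ in the finite set $\frac1N\Z\cap[-C,C]$. As $q^e\lambda_e$ tends to $0$ in $\mathbb Q_p$, we have $\gamma_e=\alpha$ for large $e$.
\end{proof}

\subsection{The roots and $F$-thresholds}

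In this subsection $M=R$, and $\fa_0=\fa R_0$ contains a non-zerodivisor. For a proper ideal $I$ whose radical contains $\fa$, set
$$\nu^I(e)=\max\{n\mid\fa^n\not\subset I\fr e\}.$$
Then $J_e(\fa)$ is the set of all $\nu^I(e)$.

\begin{prop}\label{prop:threshold}
The limit $c^I=\lim_e\nu^I(e)/q^e$ exists. Set $\gamma^I(e)=\nu^I(e)-q^ec^I$.
\begin{enumerate}
\item For all $e$, we have $-(r+m-1)\le\gamma^I(e)<m-1$.
\item Let $n=\nu^I(e)$, and let $k$ be an integer such that $(\fa^n)\fr d\subset\fa^{q^d(n-k)}$ for all $d\geq 0$. Then $\gamma^I(e)<k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n=\nu^I(e)$ and $t=q^d$. The ideals $\fa\fr d$ and $(f_1^t,\dots,f_r^t)$ agree modulo $\fn$. As $\fn^m=0$, Lemma \ref{lmm:powers}(2) gives
$$(\fa^n)\fr d\subset\fa^{t(n-m+1)}\qquad\text{and}\qquad\fa^{t(n+m+r-1)}\subset(f_1^t,\dots,f_r^t)^{n+m}\subset(\fa^{n+1})\fr d.$$
By faithful flatness, $I\fr{e+d}$ contains $(\fa^{n+1})\fr d$ but not $(\fa^n)\fr d$. Hence
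$$t(n-m+1)\le\nu^I(e+d)<t(n+m+r-1).$$
So $\nu^I(e)/q^e$ is a Cauchy sequence, and $-(r+m-1)\le\gamma^I(e)\le m-1$ for all $e$. The strict inequality in (1) is the case $k=m-1$ of (2).

In the situation of (2), we have $\nu^I(e+d)\ge q^d(n-k)$ for all $d$, so $\gamma^I(e)\le k$. Suppose that equality holds, that is, $q^ec^I=n-k$. The bound just proved, at level $e+d$, then reads $\nu^I(e+d)\le q^d(n-k)+m-1$. Therefore
$$\fa^m(\fa^n)\fr d\subset\fa^{q^d(n-k)+m}\subset I\fr{e+d}.$$
Let $\fq$ be a maximal ideal containing the proper ideal $(I\fr e:\fa^n)$. By \eqref{eq:colon}, $\fa^m\subset\fq\fr d\subset\fq^{q^d}+\fn$ for all $d$. By Krull's theorem, $\fa_0^m$ vanishes in $(R_0)_\fq$. This is impossible, as $\fa_0$ contains a non-zerodivisor.
\end{proof}

The numbers $c^I$ are the \emph{$F$-thresholds} of $\fa$. When $R$ is regular and $F$-finite, they are exactly the positive $F$-jumping exponents \cite[\S2.5]{BMS1}.

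\begin{cor}\label{cor:formula}
Suppose that $R/\fa$ is J-2 or semi-local. Then the $F$-thresholds of $\fa$ lie in $\frac1N\Z$ for some $N$. A number $\alpha$ is a root of $\fa$ if and only if $\alpha=\gamma^{I_e}(e)$ for infinitely many $e$ and suitable ideals $I_e$. In that case, $\nu^{I_e}(e)$ tends $p$-adically to $\alpha$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:jumps}, the distance from $\nu^I(e)/q^e$ to $\frac1N\Z$ tends to $0$. Hence $c^I\in\frac1N\Z$, and by Proposition \ref{prop:threshold}(1) the $\gamma^I(e)$ take finitely many values. The differences $\nu^I(e)-\gamma^I(e)\in\frac{q^e}N\Z$ tend $p$-adically to $0$, uniformly in $I$. The remaining assertions follow.
\end{proof}

\subsection{Reduction modulo the nilradical}

For one function on a smooth algebra, the next proposition amounts to the comparison theorem of \cite{BQ}.

\begin{prop}\label{prop:reduction}
For any Frobenius pair and any ideal $\fa$, we have
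$$\BSR(\fa_0)\subset\BSR(\fa)\subset\BSR(\fa_0)+\N.$$
\end{prop}

\begin{proof}
Since $\fn\fr e=\fn$, the operation $I\mapsto I\fr e$ commutes with taking preimages under $R\to R_0$. So $J_e(\fa_0)\subset J_e(\fa)$, which gives the first inclusion.

For the second, note that for each $e$ there is an integer $c\geq0$ with the following property: for every $n$ there is an ideal $Y$ such that
\begin{equation}\label{eq:Y}
\fa^n\subset Y\fr e\subset\fa^{n-c}.
\end{equation}
Indeed, with $t=wq^e$, Lemma \ref{lmm:powers} allows us to take $Y=(f_1^w,\dots,f_r^w)^{\lfloor n/t\rfloor-r+1}$ and $c=rt$.

Suppose that none of $\alpha,\alpha-1,\alpha-2,\dots$ is a root of $\fa_0$. We show by induction on $i$ that there are $e,h\ge0$ and a neighbourhood $U$ of $\alpha$ such that, for all $n\in U\cap\N$ and all ideals $I$,
\begin{equation}\label{eq:induction}
\fa^{n+1}\subset I\fr e\quad\Longrightarrow\quad\fa^n\subset I\fr e+\fn^i\fa^{n-h}.
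\end{equation}
This is trivial for $i=0$. For $i=m$, it says that $\alpha$ is not a root of $\fa$.

Assume \eqref{eq:induction} for $i$. Choose $e'\ge e$ and a neighbourhood $U'\subset U$ of $\alpha$ such that none of $n,n-1,\dots,n-h$ is in $J_{e'}(\fa_0)$ when $n\in U'\cap\N$. Take such an $n$, and suppose that $\fa^{n+1}\subset I\fr{e'}$. Replace $I$ by $I\cap Y$, with $Y$ and $c$ as in \eqref{eq:Y} for the level $e'$. We may thus assume that $I\fr{e'}\subset\fa^{n-c}$.

The choice of $e'$ gives $\fa^{n-h}\subset I\fr{e'}+\fn$. Together with \eqref{eq:induction} for the ideal $I\fr{e'-e}$, this yields $\fa^n\subset I\fr{e'}+\fn^{i+1}$. Both $\fa^n$ and $I\fr{e'}$ lie in $\fa^{n-c}$. So
$$\fa^n\subset I\fr{e'}+(\fn^{i+1}\cap\fa^{n-c})\subset I\fr{e'}+\fn^{i+1}\fa^{n-c-c'},$$
where $c'$ is given by the Artin--Rees lemma and is independent of $n$ and $I$. This completes the induction.
\end{proof}

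\begin{thm}\label{thm:main}
Let $(R,F)$ be a Frobenius pair and $\fa$ an ideal with $r$ generators. Suppose that $R/\fa$ is J-2 or semi-local and that $\fa_0$ contains a non-zerodivisor. Let $\Lambda$ be the set of $F$-thresholds of $\fa_0$. Then assertions (1)--(4) of Theorem \ref{B} hold. Moreover:
\begin{enumerate}
\item[(5)] if $r=1$ and $\alpha$ is a root, then $\binom\alpha iz^i\ne0$ for some $z\in\fn$ and some $i\in\N$ with $i>\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $R=R_0$ and $m=1$. By Proposition \ref{prop:threshold}, all $\gamma^I(e)$ lie in $[-r,0)$. So the roots lie in $[-r,0)$ by Corollary \ref{cor:formula}, and the $F$-thresholds are positive.

A root $\alpha=\gamma^I(e)$ is congruent modulo $\Z$ to $-q^ec^I$. The number $q^ec^I$ is the threshold of $I\fr e$, and it lies in $\Z_{(p)}$ because $\alpha$ does. Conversely, let $c^I\in\Z_{(p)}$. Then $q^ec^I\equiv c^I\bmod\Z$ for infinitely many $e$. Along these, $\gamma^I(e)$ takes some value infinitely often, and this value is a root congruent to $-c^I$. This proves (2).

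If $\fa=(f)$ and $c^I>1$, then $f\notin I$, and the threshold of $(I:f)$ is $c^I-1$ by \eqref{eq:colon}. So each element of $\Lambda$ is congruent modulo $\Z$ to an element of $\Lambda\cap(0,1]$. As the roots lie in $[-1,0)$, (4) follows from (2).

Now let $m$ be arbitrary. Assertion (3) is Proposition \ref{prop:reduction}. Together with the case $m=1$, it gives (2), (4) and the lower bound in (1). The rest of (1) follows from Theorem \ref{thm:jumps}, Corollary \ref{cor:formula} and Proposition \ref{prop:threshold}(1).

For (5), take $i=0$ if $\alpha<0$. Let $\alpha\ge0$, set $k=\lfloor\alpha\rfloor$, and suppose that $\binom\alpha iz^i=0$ for all $z\in\fn$ and $i>k$. By Corollary \ref{cor:formula}, we can write $\alpha=\gamma^I(e)$ with $n=\nu^I(e)$ so close to $\alpha$ that $\binom ni=\binom\alpha i$ in $R$ for all $i<m$. For each $d$ we have $F^d(f)=f^{q^d}+z$ with $z\in\fn$. The binomial formula gives $F^d(f^n)\in\fa^{q^d(n-k)}$. Then $\alpha<k$ by Proposition \ref{prop:threshold}(2), which is absurd.
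\end{proof}

Theorems \ref{thm:jumps} and \ref{thm:main} prove assertions (1) and (2) of Theorem \ref{D}.

\subsection{Arbitrary Artinian bases}

It remains to remove the lift of Frobenius from the base.

\begin{proof}[Proof of Theorem \ref{B}]
By \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}, there is a flat local extension of $V$ whose maximal ideal is generated by $\fm$ and whose residue field is an algebraic closure of $V/\fm$. The modules $D^{\le l}$ of a smooth algebra commute with base change, so \eqref{eq:star} is unaffected by this faithfully flat extension. We may thus assume that $k=V/\fm$ is algebraically closed.

Then $V$ is a quotient of
$$\widetilde V=W(k)[t_1,\dots,t_d]/(p,t_1,\dots,t_d)^m,$$
with the $t_j$ mapping to generators of $\fm$. The Frobenius of $W(k)$ extends to an automorphism $\sigma$ of $\widetilde V$ fixing the $t_j$. Lift $R$ to a smooth $\widetilde V$-algebra $\widetilde R$, and lift the $r$ generators of $\fa$ to obtain an ideal $\widetilde\fa$. Differential operators on $\widetilde R$ induce operators on $R$, and these induce operators on $R/\fm R$, with the same bound on the order. So \eqref{eq:star} gives
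$$\BSR(\fa_0)\subset\BSR(\fa)\subset\BSR(\widetilde\fa).$$
The ring $\widetilde R$ is excellent. By Proposition \ref{prop:compare}, Theorem \ref{thm:main} applies to $\widetilde\fa$ and to $\fa_0$. The four assertions for $\fa$ follow from these inclusions.
\end{proof}

\begin{cor}\label{cor:delta}
In the situation of Theorem \ref{B} with $r=1$, every root satisfies $\alpha<\delta_V(\alpha)$.
\end{cor}

\begin{proof}
The extension of $V$ made above does not change $\delta_V$. Suppose that $\delta_V(\alpha)\le\alpha$, so that $\alpha\ge0$. Consider the coefficients of the polynomials
$$\binom\alpha i(py_0+t_1y_1+\dots+t_dy_d)^i,\qquad i>\alpha.$$
They are fixed by $\sigma$ and map to zero in $V$. In the preceding proof, we may therefore replace $\widetilde V$ by its quotient by these coefficients. Then $\binom\alpha iz^i=0$ for all $i>\alpha$ and all $z$ in the nilradical of $\widetilde R$. By Theorem \ref{thm:main}(5), $\alpha$ is not a root of $\widetilde\fa$. Hence it is not a root of $\fa$.
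\end{proof}

\section{Examples}

The following examples complete the proofs of Theorems \ref{C} and \ref{D}.

\subsection{The numbers that occur as roots}

Let $V$ be Artinian. For fixed $l$ and large $e$, the coefficients $\binom{p^e}{i}$ with $0<i\le l$ vanish in $V$. Operators of order at most $l$ then commute with $p^e$-th powers, and so preserve ideals generated by $p^e$-th powers. This gives a criterion: \emph{$\alpha$ is a root of $\fa$ if, for infinitely many $e$, there are $n_e\in\N$ and an ideal $I_e$ generated by $p^e$-th powers, such that $\fa^{n_e+1}\subset I_e$, $\fa^{n_e}\not\subset I_e$, and $n_e$ tends $p$-adically to $\alpha$.}

The polynomials below are variants of $x^2+py$, for which a positive root was found in \cite{BQ}.

\begin{ex}\label{ex:principal}
Let $\alpha\in\Z_{(p)}$ satisfy $-1\le\alpha<\delta$, where $\delta=\delta_V(\alpha)$. We construct a function with root $\alpha$. Let $\lambda\in(0,1]$ be congruent to $-\alpha$ modulo $\Z$, and let $N\geq1$ be prime to $p$ with $N\alpha\in\Z$. For $p^e\equiv1\bmod N$, set
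$$n=n_e=p^e\lambda+\alpha\in\N\qquad\text{and}\qquad I_e=(x^{p^eN\lambda}).$$

If $\alpha<0$, take $f=x^N$. Then $Nn<p^eN\lambda\le N(n+1)$, so the criterion applies.

If $\alpha\ge0$, then $\frac\alpha\delta<\frac{\alpha+1}{\delta+1}<1$. After enlarging $N$, there is an integer $K$ such that
$$\frac\alpha\delta<\frac KN\le\frac{\alpha+1}{\delta+1}.$$
Let $\ell=\pi_1y_1+\dots+\pi_dy_d$, where the $\pi_j$ generate $\fm$, and take
$$f=x^{N-K}(x^K+\ell)\in V[x,y_1,\dots,y_d].$$
For large $e$, we have $f^n=\sum_{i\le\delta}\binom\alpha i\ell^ix^{Nn-Ki}$, and the term with $i=\delta$ is non-zero. Its exponent is
$$Nn-K\delta=p^eN\lambda+N\alpha-K\delta<p^eN\lambda,$$
so $f^n\notin I_e$. On the other hand, $f^{n+1}=f\cdot f^n$ is divisible by $x$ to the power
$$N(n+1)-K(\delta+1)=p^eN\lambda+N(\alpha+1)-K(\delta+1)\ge p^eN\lambda.$$
So $f^{n+1}\in I_e$, and $\alpha$ is a root of $f$. With Theorem \ref{B} and Corollary \ref{cor:delta}, this proves Theorem \ref{C}(1).
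\end{ex}

\begin{ex}\label{ex:ideals}
Let $\alpha_1\in\Sigma_1(V)$ and $\alpha_2,\dots,\alpha_r\in\Z_{(p)}\cap[-1,0)$. Let $f_j$, $n_{j,e}$ and $I_{j,e}$ be the data of Example \ref{ex:principal} for $\alpha_j$, in disjoint sets of variables and with $e$ sufficiently divisible. Set
$$\fa=(f_1,\dots,f_r),\qquad n_e=\sum_jn_{j,e},\qquad I_e=\sum_jI_{j,e}.$$
A monomial of degree $n_e+1$ in the $f_j$ is divisible by some $f_j^{n_{j,e}+1}$, so $\fa^{n_e+1}\subset I_e$. As $f_2,\dots,f_r$ are powers of variables, $\prod_jf_j^{n_{j,e}}\notin I_e$. Thus $\alpha_1+\dots+\alpha_r$ is a root of $\fa$.

Now let $V$ be as in Theorem \ref{C}(2), let $r\geq2$, and let $\alpha\in\Z_{(p)}\cap[-r,m-1)$. If $\alpha<0$, it is a sum of $r$ elements of $\Z_{(p)}\cap[-1,0)$, because $\Z_{(p)}$ is dense in $\mathbb R$. If $\alpha\ge0$, choose
$$\alpha_1\in-1+p^m\Z_{(p)}\qquad\text{with}\qquad\alpha<\alpha_1<\min(\alpha+1,m-1).$$
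By Lucas' theorem $\binom{\alpha_1}{m-1}\equiv\pm1\bmod p$. So $\delta_V(\alpha_1)=m-1$ and $\alpha_1\in\Sigma_1(V)$. Finally, $\alpha-\alpha_1\in(-1,0)$ is a sum of $r-1$ elements of $\Z_{(p)}\cap(-1,0)$. With Theorem \ref{B}, this proves Theorem \ref{C}(2).
\end{ex}

\subsection{Infinitely many roots}

\begin{ex}\label{ex:base}
Let $(V,\fm)$ be Noetherian local of residue characteristic $p$, and not Artinian. Choose $\pi\in\fm$ which is not nilpotent and $N\ge2$ prime to $p$, and let $f=x^N+\pi y$. By \eqref{eq:star}, the roots of $f$ over $V/\fm^m$ are roots of $f$, for every $m$.

Let $j_m$ be the largest $j\in\N$ such that $\binom{j-1/N}{i}\pi^i\ne0$ in $V/\fm^m$ for some $i\ge j$. Fix $j\in\N$, let $e$ be large with $p^e\equiv1\bmod N$, and set $n=\frac{p^e-1}N+j$. Over $V/\fm^m$,
$$f^n=\sum_{i<m}\binom{j-1/N}{i}\pi^iy^ix^{p^e-1+N(j-i)}.$$
This lies outside $(x^{p^e})$ for $j=j_m$, and inside it for $j=j_m+1$. So $j_m-\frac1N$ is a root.

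For fixed $j$, the number $j-\frac1N$ has infinitely many non-zero $p$-adic digits. By Lucas' theorem, $\binom{j-1/N}i$ is a unit for some $i\ge j$. By Krull's theorem, $\pi^i\notin\fm^m$ for large $m$, and then $j_m\geq j$. Hence $j_m$ tends to infinity, which proves Theorem \ref{C}(3).
\end{ex}

\begin{ex}\label{ex:regular}
We adapt a construction of Hochster \cite{Ho}. For $i\ge1$, view $A_i=\Fp[x_i,y_i,z_i]$ as a flat $\Fp[t]$-algebra by
$$t=x_i^{p^i}z_i-y_i^{p^i}.$$
Let $S_n$ be the tensor product of $A_1,\dots,A_n$ over $\Fp[t]$, let $S=\bigcup_nS_n$, and let $P_i=(x_i,y_i)S$.

We have $A_i\subset\Fp[t,x_i^{\pm1},y_i]$ and $A_i/tA_i\subset\Fp[x_i^{\pm1},y_i]$. Tensoring these inclusions shows that $S$, $S/tS$ and $S/P_i$ are domains, and that $P_i\cap S_n=tS_n$ for $i>n$. Inverting the $x_j$ with $j\ne i$, we find
$$S_{P_i}=K_i[x_i,y_i]_{(x_i,y_i)},\qquad K_i=\Fp(z_i,\ x_j,y_j\ (j\ne i)).$$
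Let $R$ be the localisation of $S$ at the complement of $\bigcup_iP_i$.

We claim that $R$ is Noetherian, with maximal ideals $\fm_i=P_iR$. Let $\fq\subset\bigcup_iP_i$ be a prime of $S$. If $\fq\subset tS$, then $\fq$ is $0$ or $tS$, as one sees in $S_{P_1}$. Otherwise, choose $n$ and $g\in\fq\cap S_n$ outside $tS$. Then $g\notin P_i$ for $i>n$. For $n'\ge n$, the ideal $\fq\cap S_{n'}$ lies in $P_1\cup\dots\cup P_{n'}$. By prime avoidance it lies in one $P_i$, and necessarily $i\le n$. Letting $n'$ grow, $\fq$ lies in one of $P_1,\dots,P_n$. This identifies the maximal ideals. The ring $R/gR$ thus has finitely many maximal ideals and Noetherian localisations, so it is Noetherian. Hence $\fq R$ is finitely generated, and $R$ is Noetherian by Cohen's theorem.

So $R$ is a regular domain of dimension two, with excellent local rings. Let $e\ge1$ and $n\ge0$, and let $k$ be the largest integer such that $t^n\in(\fm_e^k)^{[p^e]}$. It exists by Krull's theorem. Since $t\in\fm_e^{[p^e]}$, the ideal $(\fm_e^{k+1})^{[p^e]}$ contains $t^{n+1}$ but not $t^n$. Therefore $J_e(t)=\N$ for every $e$, and $\BSR(t)=\Z_p$. This proves the last assertion of Theorem \ref{D}.
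\end{ex}

\end{document}
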